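# Statistical learning on random bags: the optimal sample complexity of learning from label proportions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary classification when labels are reported only in aggregate. The data are $n$ bags of $k$ independent instances, each given with its number of positive labels, and the goal is to classify single instances. For classes of VC dimension $d$, we determine up to universal constants the number of bags needed to reach accuracy $\varepsilon$ with confidence $1-\delta$. For noiseless labels it is, in the worst case,
$$\frac{1}{\log(1+k\varepsilon)}\left(d\,\frac{\log(k+1/\varepsilon)}{\log(2+1/(k\varepsilon))}+\log\frac1\delta\right),$$
and for arbitrary labels it is $(d+\log(1/\delta))/\varepsilon^2$. This settles the dependence on the bag size, left open by Li, Chen, Javanmard and Mirrokni. We also treat every intermediate noise level, up to a factor $\log(1/\varepsilon)$. The noiseless upper bound views the bags as a random partition of the pooled instances.

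## 1. Introduction

We study how to learn a classifier when individual labels are never seen. In learning from label proportions (LLP), instances are grouped into bags, and the learner is told only how many positive labels each bag contains. Quadrianto et al. [12] gave early estimators for this problem, and Yu et al. [19] analysed the natural rule that looks for a hypothesis reproducing the observed proportions. For bags of $k$ independent instances, which is our model, Busa-Fekete et al. [3] built unbiased estimates of the instance-level loss.

Closest to us is the work of Li, Chen, Javanmard and Mirrokni [11], on the 0-1 loss and classes of VC dimension $d$. Up to logarithms, they show that $d/\varepsilon$ bags suffice for noiseless labels and that $k^2d/\varepsilon^2$ bags suffice in general. Their lower bounds tend to zero as $k$ grows, and they leave the optimal dependence on $k$ open. Busa-Fekete et al. [4] then obtained nearly optimal rates for the square loss. Applebaum et al. [1] gave estimators for general losses whose variance does not grow with $k$, so that order $\varepsilon^{-2}$ bags suffice for a finite class. To our knowledge, no upper bound for general VC classes improves as the bags grow.

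We determine the optimal number of bags in both the noiseless and the agnostic setting. Without noise, bags of size up to $\varepsilon^{-0.99}$ need no more *instances* than full supervision, up to a constant factor. Moreover, $O(d)$ bags of size at least $\varepsilon^{-1.01}$ suffice, however small $\varepsilon$ is. An extra logarithm is needed near $k=1/\varepsilon$. With arbitrary noise, a bag is worth one labelled example, whatever its size. Between the two settings, larger bags help until each contains about one noisy label.

We take our notation for bags, and a Rademacher bound, from the paper of Hacquard, Blanchard and Levrard [9], which extends work of Sabato and Tishby [13] on multi-instance learning. They regard a bag as a measure, lift a hypothesis $f$ to the functional $\mu\mapsto\int f\,d\mu$, and control the lifted class through a single probability measure, the barycenter of the bags. Their goal is to predict the label of a new bag. LLP asks for the converse: to return from bags to instances. We obtain it by conditioning on the pooled instances, after which the bags form a random partition of them.

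Several other ingredients are borrowed. The majority vote is Hanneke's [10]. Our risk estimates are variants of those in [1, 3, 11], and medians of means were used for LLP in [1]. Counting the information in a weighing goes back to Erdős and Rényi [8]. The recent preprint [5] works with a coefficient-normalized Rademacher complexity akin to our inequality (5.1). In view of [1, 5], we claim no priority for the agnostic upper bound. Our main contributions are the noiseless theorem, the dependence on the noise level, and the lower bounds.

Section 2 gives the model, the complexity bounds and the algorithms. Section 3 states the optimal sample complexities, and Section 4 discusses their scope. All proofs are in Section 5.

## 2. Statistical learning on random bags

### 2.1. Model

Let $\mathcal F$ be a class of functions from $\mathcal X$ to $\{0,1\}$ with VC dimension at most $d$, satisfying the usual measurability conditions. Let $(X_{ij},Y_{ij})$, for $i\le n$ and $j\le k$, be independent with law $P$ on $\mathcal X\times\{0,1\}$. The learner observes
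$$\mu_i=\sum_{j=1}^k\delta_{X_{ij}},\qquad S_i=\sum_{j=1}^kY_{ij},\qquad i=1,\dots,n.$$
Write $R(h)=P(h(X)\ne Y)$ and $R^*=\inf_{\mathcal F}R$. A learner may be randomized, and its output $h$ need not belong to $\mathcal F$. It *succeeds* on $P$ if $R(h)\le R^*+\varepsilon$ with probability at least $1-\delta$. We consider the least $n$ for which some learner succeeds:

- on every $P$ with $Y=f^\star(X)$ for some $f^\star\in\mathcal F$, denoted $n_{\rm re}(\mathcal F)$;
- on every $P$ with $R^*\le\tau$, denoted $n_\tau(\mathcal F)$;
- on every $P$, denoted $n_{\rm ag}(\mathcal F)$.

Throughout, $d\ge3$, $k\ge1$, $\varepsilon\le2^{-14}$ and $\delta\le1/8$. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants.

Following [9], put $\tilde f[\mu]=\int f\,d\mu$. With $N=nk$, the barycenter is $\bar\mu=N^{-1}\sum_i\mu_i$. Their comparison inequality reads here
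$$\frac1n\sum_{i=1}^n\big|\tilde f[\mu_i]-\tilde g[\mu_i]\big|\le k\,\|f-g\|_{L_1(\bar\mu)}.\tag{2.1}$$

### 2.2. Complexity bounds

#### 2.2.1. Exact counts

Fix $f^\star\in\mathcal F$. Let $E_f=\{f\ne f^\star\}$, and let $m(f)=N\bar\mu(E_f)$ be the number of instances that $f$ mislabels. We say that $f$ *fits* the bags if $\tilde f[\mu_i]=\tilde f^\star[\mu_i]$ for every $i$. A hypothesis can fit despite its errors, because errors of opposite signs cancel. The first lemma measures how often this happens.

**Lemma 2.1.** *Let $g:\mathcal X\to\{-1,0,1\}$ and $\rho=P(g\ne0)$. For independent $X_1,\dots,X_k$,*
$$\mathbb P\Big(\sum_{j\le k}g(X_j)=0\Big)\le(1+k\rho/2)^{-1/2}.$$

The next result is a converse to (2.1): if the left side vanishes, then the distance under the barycenter is small. For $N\ge d$, set
$$\Lambda=3d\log(eN/d)+\log(1/\delta).$$

**Proposition 2.2.** *With probability at least $1-\delta$, every $f\in\mathcal F$ that fits the bags satisfies*
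$$\log\Big(1+\frac{m(f)}{2n}\Big)\le\frac{2\Lambda}{n},\tag{2.2}$$
*and, if $n\ge10\Lambda$,*
$$m(f)\le\frac{2\Lambda}{\log(n/(3\Lambda))}.\tag{2.3}$$

The proof is in Section 5.2.

*Example.* Fix $\delta$, let $n/d$ be large, and let $k$ be at most a fixed power of $n/d$. Then (2.3) gives $m(f)=O(d)$. The $n$ counts determine all but $O(d)$ of the $nk$ hidden labels.

To pass from the barycenter to $P$, we use a localized form of a classical inequality.

**Lemma 2.3.** *For any fixed measurable set $A$, with probability at least $1-\delta$, every $f\in\mathcal F$ satisfies*
$$N P(A\cap E_f)\le2m(f)+4d\log\big(e+2eNP(A)/d\big)+4\log(4/\delta).$$
*For $A=\mathcal X$ and $N\ge d$, this gives $NP(E_f)\le2m(f)+C\Lambda$.*

#### 2.2.2. Noisy counts

Suppose now that the bags come in $n$ pairs $(\mu_i,S_i),(\mu_i',S_i')$. With $p=\mathbb EY$,
$$R(f)=p+(1-2p)\,\mathbb Ef(X)-2\operatorname{Cov}(f(X),Y).$$
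Put $\hat p=N^{-1}\sum_iS_i$ and
$$\hat\Gamma(f)=\frac1{2N}\sum_{i=1}^n(S_i-S_i')\big(\tilde f[\mu_i]-\tilde f[\mu_i']\big),\qquad \hat R(f)=\hat p+(1-2\hat p)\int f\,d\bar\mu-2\hat\Gamma(f).$$
The statistic $\hat\Gamma$ evaluates the lifted class on signed measures of mass about $k^{3/2}$. A direct use of the Rademacher bound of [9] therefore gives a deviation of order $\sqrt{kd/n}$. The randomness inside the bags removes the factor $\sqrt k$.

**Proposition 2.4.** *If $n\ge\log(1/\delta)$, then with probability at least $1-\delta$,*
$$\sup_{f\in\mathcal F}|\hat R(f)-R(f)|\le C\sqrt{\frac{d+\log(1/\delta)}n}.$$

When the risk is small, a quadratic estimate does better. For one pair of bags, put $V=\tilde f[\mu]-S$, $V'=\tilde f[\mu']-S'$ and
$$\hat r(f)=\frac{(V-V')^2}{2k}+\frac{VV'}{k^2}.$$

**Lemma 2.5.** *We have $\mathbb E\hat r(f)=R(f)$ and $\mathbb E\hat r(f)^2\le10R(f)\big(R(f)+1/k\big)$.*

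### 2.3. Algorithms

#### Algorithm 1: matching the counts

For noiseless labels, return any $f\in\mathcal F$ that fits the bags. This is the rule of [19].

**Proposition 2.6.** *Algorithm 1 succeeds as soon as*
$$n\ge C\,\frac{d\log(k+1/\varepsilon)+\log(1/\delta)}{\log(1+k\varepsilon)}.$$

#### Aggregation by majority vote

For small bags we combine several runs of Algorithm 1. Assume that $L=1/(k\varepsilon)\ge e$. For a large universal constant $\kappa$, put
$$D=d\,\frac{\log(1/\varepsilon)}{\log L}+\log\frac1\delta,\qquad T=\lceil\log_2\log L\rceil,\qquad n_t=2^t\big\lceil\kappa LD/2^T\big\rceil.$$
Take a block $B_0$ of $n_0$ bags and, for $1\le t\le T$, three blocks $B_{t,1},B_{t,2},B_{t,3}$ of $n_t$ bags each, all disjoint. For each word $w\in\{1,2,3\}^T$, let $f_w$ be the output of Algorithm 1 on $B_0$ and the blocks $B_{t,i}$ with $i\ne w_t$. Ties are broken by a fixed rule that sees only these blocks. Return the majority vote of the $f_w$.

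**Proposition 2.7.** *This vote uses at most $CLD$ bags and succeeds on every noiseless distribution.*

The proof, in Section 5.7, follows Hanneke's recursion [10]. His voters make no training error. Ours do, and (2.3) shows that they make few enough.

#### Algorithm 2: median of means

Put $D'=d\log(1/\varepsilon)+\log(1/\delta)$. Set aside enough bags to contain $N_0=\lceil CD'/\varepsilon\rceil$ instances. Form a finite class $\mathcal G\subset\mathcal F$ with one hypothesis for each labelling of these instances. Split the other bags into $Q=\lceil8\log(2|\mathcal G|/\delta)\rceil$ equal groups of pairs, and average $\hat r(g)$ within each group. Return the $g\in\mathcal G$ whose averages have the smallest median. The algorithm does not need to know the noise level.

## 3. The main application: the optimal number of bags

### 3.1. Noiseless labels

**Theorem 3.1.** *Let*
$$\Phi=\frac{1}{\log(1+k\varepsilon)}\left(d\,\frac{\log(k+1/\varepsilon)}{\log(2+1/(k\varepsilon))}+\log\frac1\delta\right).$$
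*Every class of VC dimension at most $d$ satisfies $n_{\rm re}(\mathcal F)\le C\Phi$. The class of unions of $\lfloor d/2\rfloor$ intervals of $[0,1]$, whose VC dimension is at most $d$, satisfies $n_{\rm re}(\mathcal F)\ge c\Phi$.*

The proof is in Section 5.8. For fixed $\delta$ and fixed $\eta\in(0,1)$, the theorem gives the following regimes.

| Bag size | Optimal number of bags |
|---|---|
| $k\le\varepsilon^{-1+\eta}$ | $d/(k\varepsilon)$ |
| $k\asymp1/\varepsilon$ | $d\log(1/\varepsilon)$ |
| $k\ge\varepsilon^{-1-\eta}$ | $d$ |

With individual labels, every class of VC dimension exactly $d$ needs $c(d+\log(1/\delta))/\varepsilon$ examples [7]. In the first regime, $k\Phi$ is at most $C/\eta$ times $(d+\log(1/\delta))/\varepsilon$. There the theorem is thus sharp for every class, and aggregation costs only a constant factor in instances.

### 3.2. Noisy labels

**Theorem 3.2.** *Every class of VC dimension exactly $d$ satisfies, for every $k$,*
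$$n_{\rm ag}(\mathcal F)\asymp\frac{d+\log(1/\delta)}{\varepsilon^2}.$$

**Theorem 3.3.** *For every class of VC dimension exactly $d$ and every $\tau\in[0,1/2]$,*
$$n_\tau(\mathcal F)\le C\Big(d\log\frac1\varepsilon+\log\frac1\delta\Big)\frac{(\tau+\varepsilon)(\tau+\varepsilon+1/k)}{\varepsilon^2}.$$
*If $\tau\ge64\varepsilon$, then also*
$$n_\tau(\mathcal F)\ge c\Big(d+\log\frac1\delta\Big)\frac{\tau(\tau+1/k)}{\varepsilon^2}.$$

Both theorems are proved in Section 5.9. For $\tau<64\varepsilon$ and fixed $\delta$, the upper bound is within $C\log(1/\varepsilon)$ of the lower bound in Theorem 3.1, since $\Phi\ge cd(1+1/(k\varepsilon))$.

### 3.3. Examples

*Finite classes.* By Lemma 2.1 and a union bound, $2\log(|\mathcal F|/\delta)/\log(1+k\varepsilon/2)$ noiseless bags suffice, up to rounding. This keeps decreasing as $k$ grows. The floor of order $d$ in Theorem 3.1 arises because the fine details of an infinite class act as noise on its coarse features.

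*Proper learners.* Some classes of VC dimension $d$ require $c(d/\varepsilon)\log(1/\varepsilon)$ individually labelled examples from any learner whose output lies in the class [2]. Together with Theorem 3.1, this shows that Proposition 2.6 is optimal in the worst case among proper learners. For small bags, leaving the class is therefore necessary.

## 4. Discussion

#### Computational cost

Our results are statistical. The vote calls Algorithm 1 only $O((\log L)^{1.6})$ times, but fitting the counts is NP-hard for halfspaces, even with bags of size two [14].

#### Take-home message

Without noise, a count is nearly as useful as the labels it hides, provided that the bag holds far fewer than $1/\varepsilon$ instances. At noise level $\tau$, the gain from larger bags stops near $k=1/\tau$. We have not removed the factor $\log(1/\varepsilon)$ in Theorem 3.3. For large noiseless bags, our characterization is a worst-case one, and a class-by-class version remains open.

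## 5. Proofs

### 5.1. Proof of Lemma 2.1

Let $K$ be the number of nonzero terms. The sum cannot vanish if $K$ is odd. Given $K=2l$, it vanishes with probability at most $\binom{2l}{l}4^{-l}\le(1+K)^{-1/2}$. With $x=k\rho$,
$$\mathbb E\frac1{1+K}=\int_0^1(1-\rho t)^k\,dt\le\frac{1-e^{-x}}x\le\frac1{1+x/2},$$
where the last step is $\tanh(x/2)\le x/2$. Jensen's inequality concludes the proof.

### 5.2. Proof of Proposition 2.2

Generate the bags by drawing $Z_1,\dots,Z_N$ independently and assigning them to the $N$ positions by a uniform random permutation. Condition on the $Z_l$, which fixes the barycenter and every $m(f)$. By Sauer's lemma, there are at most $(eN/d)^d$ vectors $g=(f(Z_l)-f^\star(Z_l))_{l\le N}$.

Fix such a vector with $m\ge1$ nonzero entries. Let $\mathcal T$ be the event that it sums to zero on every bag. This event is empty unless $k\ge2$ and $g$ has $m/2$ entries of each sign, so assume both.

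Draw $N$ independent values from the empirical law of the entries of $g$. There are at most $(N+1)^2$ possible empirical laws for these values, and that of $g$ is the most likely [6, Section 11.1]. Conditionally on obtaining it, the values form a uniform rearrangement of $g$. Lemma 2.1 with $\rho=m/N$ therefore gives
$$\mathbb P(\mathcal T)\le(N+1)^2\Big(1+\frac m{2n}\Big)^{-n/2}.$$

Suppose next that $m\le n$. On $\mathcal T$, some bijection between the positive and negative entries pairs each entry with one in the same bag. Fix a bijection and place its pairs one after another. When the second entry of a pair is placed, at least $N-n$ positions are free, and at most $k-1$ of them lie in the required bag. The ratio is $1/n$, so
$$\mathbb P(\mathcal T)\le(m/2)!\,n^{-m/2}\le\Big(\frac m{2n}\Big)^{m/2}.$$

Since $N+1\le(eN/d)^d$, we have $(eN/d)^d(N+1)^2e^{-\Lambda}\le\delta$. A union bound shows that, with probability at least $1-\delta$, every fitting hypothesis satisfies (2.2) and, whenever $1\le m(f)\le n$,
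$$m(f)\log\frac{2n}{m(f)}\le2\Lambda.$$
If $n\ge10\Lambda$, then (2.2) gives $m(f)\le2n(e^{2\Lambda/n}-1)\le5\Lambda\le n$. Inserting $m(f)\le5\Lambda$ into the logarithm above proves (2.3).

### 5.3. Proof of Lemma 2.3

We use the following inequality [17, Theorem 4.2]. For a class of sets $\mathcal A$, let $\Pi$ be the expected number of its traces on $2N$ independent points. Then
$$\mathbb P\Big(\exists B\in\mathcal A:\ P(B)-\bar\mu(B)>t\sqrt{P(B)}\Big)\le4\Pi e^{-Nt^2/4}.$$
Outside this event, $P(B)\le2\bar\mu(B)+t^2$ for every $B\in\mathcal A$.

Take $\mathcal A=\{A\cap E_f:f\in\mathcal F\}$ and $x=2NP(A)$. Apply Sauer's lemma to the points that fall in $A$. For any $\lambda\ge1$,
$$\Pi\le\sum_{i\le d}\binom{2N}iP(A)^i\le\sum_{i\le d}\frac{x^i}{i!}\le\lambda^de^{x/\lambda}.$$
The choice $\lambda=1+x/d$ gives $\Pi\le(e+ex/d)^d$. Take $Nt^2=4\log(4\Pi/\delta)$.

### 5.4. Proof of Proposition 2.4

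Let $q=\log(1/\delta)\ge2$. For fixed points $z_l$, real weights $a_l$ and independent Rademacher signs $\sigma_l$,
$$\Big\|\sup_f\Big|\sum_l\sigma_la_lf(z_l)\Big|\Big\|_{q}\le C\sqrt{(d+q)\sum_la_l^2}.\tag{5.1}$$
Indeed, the expectation of the supremum is at most $C(d\sum_la_l^2)^{1/2}$. This is [9, Theorem 2.3] for the measures $|a_l|\delta_{z_l}$, that is, Dudley's bound under the barycenter proportional to $\sum_la_l^2\delta_{z_l}$. Changing $\sigma_l$ changes the supremum by at most $2|a_l|$, so the bounded differences inequality gives (5.1).

Put $\xi_{ij}=Y_{ij}-Y_{ij}'$ and $g_{ij}(f)=f(X_{ij})-f(X_{ij}')$. Then
$$\hat\Gamma(f)=\frac1{2N}\sum_{i,j}\xi_{ij}g_{ij}(f)+\frac1{2N}\sum_i\sum_{j\ne l}\xi_{il}g_{ij}(f).$$
The first term is an average of $N$ independent bounded variables, with mean $\operatorname{Cov}(f(X),Y)$. By symmetrization and (5.1), its uniform deviation has $L_q$ norm at most $C\sqrt{(d+q)/N}$. The same bound holds for $\int f\,d\bar\mu$ and for $\hat p$.

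For the second term we use decoupling by random selectors [18, Section 6.1]. Let $J$ be a uniform random subset of $\{1,\dots,k\}$, and put $W_i=\sum_{l\notin J}\xi_{il}$. Then
$$\sum_i\sum_{j\ne l}\xi_{il}g_{ij}(f)=4\,\mathbb E_J\sum_i\sum_{j\in J}W_i\,g_{ij}(f).$$
Fix $J$. For $j\in J$, exchanging $(X_{ij},Y_{ij})$ with $(X_{ij}',Y_{ij}')$ preserves the joint law and every $W_i$, and changes the sign of $g_{ij}$. We may thus insert independent signs $\sigma_{ij}$ and apply (5.1) conditionally on the data. The supremum over $f$ of the absolute value of the inner sum has $L_q$ norm at most
$$C\sqrt{(d+q)k}\ \Big\|\Big(\sum_iW_i^2\Big)^{1/2}\Big\|_q.$$
The $W_i$ are independent, and each is a sum of at most $k$ independent centered variables in $[-1,1]$. Hence $\mathbb E\exp(\sum_iW_i^2/(4k))\le2^{n/2}$, and the last norm is at most $C\sqrt{k(n+q)}$.

Since $q\le n$, dividing by $N$ gives $C\sqrt{(d+q)/n}$. Markov's inequality for the $q$-th moment completes the proof.

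### 5.5. Proof of Lemma 2.5

Write $R=R(f)$. The variable $Z=f(X)-Y$ satisfies $\mathbb EZ^2=R$, and its mean $b$ satisfies $|b|\le R$. Therefore $\mathbb E\hat r(f)=(R-b^2)+b^2=R$.

The difference $V-V'$ is a sum of $k$ independent centered variables with second moment at most $2R$ and fourth moment at most $8R$. Thus $\mathbb E(V-V')^4\le8kR+12k^2R^2$. Also,
$$\mathbb E(VV'/k^2)^2\le(R/k+R^2)^2\le2(R/k+R^2).$$
Now use $(x+y)^2\le2x^2+2y^2$.

### 5.6. Proof of Proposition 2.6

Put $\ell=\log(1+k\varepsilon)$. The hypothesis implies $N\ge d$. Apply Proposition 2.2 and Lemma 2.3, each with confidence parameter $\delta/2$.

Suppose that $n\ell\ge C_1\Lambda$ for a large constant $C_1$. By (2.2) and concavity,
$$\log\big(1+m(f)/(2n)\big)\le\ell/8\le\log(1+k\varepsilon/8),$$
so $m(f)\le N\varepsilon/4$. Moreover, $\Lambda/N\le\ell/(C_1k)\le\varepsilon/C_1$. Lemma 2.3 gives $R(f)\le\varepsilon$.

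It remains to check that $n\ell\ge C_1\Lambda$. Put $y=n\ell/d$. Since $\ell\ge k\varepsilon/(1+k\varepsilon)$, we have $k/\ell\le k+1/\varepsilon$, and hence
$$\Lambda\le3d\log y+3d\log\big(e(k+1/\varepsilon)\big)+\log(2/\delta).$$
If the constant in the statement is large enough, the right side is at most $dy/C_1$.

### 5.7. Proof of Proposition 2.7

In this proof, no constant depends on $\kappa\ge e$. We have $D\ge d$, $\log L\le2^T\le2\log L$ and $\kappa LD\le n_T\le2\kappa LD$. The vote therefore uses at most $12\kappa LD$ bags.

For a suffix $v=(w_{t+1},\dots,w_T)$, let $h_v$ be the majority of the $3^t$ hypotheses $f_w$ with this suffix. The output is $h_\emptyset$.

Set $\delta_t=4^{t-T}\delta/24$. With confidence parameter $\delta_t$ at level $t$, apply:

- Proposition 2.2 to every block;
- Lemma 2.3 to $B_0$, with $A=\mathcal X$;
- Lemma 2.3 to $B_{t,i}$, with $A=\{h_{iv}\ne f^\star\}$, for every suffix $v$ of length $T-t$.

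The last application is legitimate because $h_{iv}$ does not depend on $B_{t,i}$. The total failure probability is at most $\sum_t6\cdot3^{T-t}\delta_t\le\delta$. We work on the event where all these conclusions hold.

*Training errors.* Let $\Lambda_t$ be the value of $\Lambda$ at level $t$. Since $kn_t\le2\kappa D/\varepsilon$,
$$d\log(ekn_t/d)\le D\log(2e\kappa)+D\log L+D.$$
Also $\log(1/\delta_t)\le D+\log24+2\log L$. Hence $\Lambda_t\le C_2D\log(\kappa L)$. For large $\kappa$,
$$\frac{n_t}{\Lambda_t}\ge\frac{\kappa L}{2C_2\log^2(\kappa L)}\ge10\sqrt{\kappa L}.$$
By (2.3), a hypothesis that fits a block mislabels at most $4C_2D$ of its instances.

*Recursion.* Put $u_t=kn_t\max_vR(h_v)$, the maximum being over suffixes of length $T-t$. Every $f_w$ fits $B_0$, so $u_0\le CD\log(\kappa L)$.

Let $t\ge1$, and suppose that $h_v$ errs at $x$. Then some $h_{iv}$ errs at $x$. Among the voters of $h_v$ with $w_t\ne i$, a fraction at least $(1/2-1/3)/(2/3)=1/4$ also err at $x$. Integrating over $x$ gives
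$$R(h_v)\le12\max_i\max_{w:\,w_t\ne i}P\big(\{h_{iv}\ne f^\star\}\cap E_{f_w}\big).$$
Every $f_w$ in this maximum fits $B_{t,i}$, and $kn_tR(h_{iv})\le2u_{t-1}$. Lemma 2.3 yields
$$u_t\le96C_2D+48d\log(e+4eu_{t-1}/d)+48\log(4/\delta_t)\le\tfrac12u_{t-1}+C(D+T-t).$$
It follows that $u_T\le2^{-T}u_0+CD\le CD(1+\log\kappa)$. Since $kn_T\ge\kappa D/\varepsilon$,
$$R(h_\emptyset)\le C\varepsilon\,\frac{1+\log\kappa}{\kappa},$$
which is at most $\varepsilon$ for large $\kappa$.

### 5.8. Proof of Theorem 3.1

#### Upper bound

If $k\varepsilon>1/e$, use Proposition 2.6. Otherwise use Proposition 2.7, noting that $LD\le2\Phi$.

For the lower bounds, let $X$ be uniform on $[0,1]$, put $r=\lfloor d/2\rfloor$, and consider a successful learner using $n$ bags.

#### The confidence term

Take two disjoint intervals of length $2\varepsilon$ as possible targets. Let $\theta$ be the probability that a bag has the same count under both.

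If $k\varepsilon\le1$, then $\theta\ge(1-4\varepsilon)^k\ge e^{-8k\varepsilon}$. If $k\varepsilon>1$, Fourier inversion gives
$$\theta=\frac1\pi\int_0^\pi\big(1-4\varepsilon(1-\cos t)\big)^k\,dt\ge\frac1{4\pi\sqrt{k\varepsilon}},$$
because the integrand is nonnegative, and is at least $1/2$ for $t\le1/(2\sqrt{k\varepsilon})$. In both cases, $\theta\ge(1+k\varepsilon)^{-12}$.

When all counts agree, the two samples coincide, and no output is within $\varepsilon$ of both targets. Thus $2\delta\ge\theta^n$, which gives $n\ge c\log(1/\delta)/\log(1+k\varepsilon)$.

#### The information a learner needs

Let $M=\lfloor1/(4\varepsilon)\rfloor\ge2^{12}$. Divide $[0,1]$ into $r$ equal cells, and each cell into $M$ equal slots. Draw $U\in\{1,\dots,M\}^r$ and $V\in[0,1]^r$ independently and uniformly. In cell $a$, the target $f_{U,V}$ is an interval of length $1/(2rM)$ inside slot $U_a$, starting at offset $V_a/(2rM)$.

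Targets whose slots differ in $j$ cells are at distance at least $j/(rM)$. Choose $\hat U$ so that some $f_{\hat U,v}$ is within $\varepsilon$ of the learner's output, whenever this is possible. With probability at least $1/2$, $\hat U$ and $U$ differ in at most $r/2$ coordinates. A Hamming ball of this radius has prior probability at most $\beta=(2/\sqrt M)^r$.

Write $\mathbf X$ for the instances and $\mathbf S$ for the counts. Since $\mathbf X$ is independent of $U$, Fano's inequality gives
$$I(U;\mathbf S\mid\mathbf X)\ge\tfrac12\log(1/\beta)-\log2\ge\frac r8\log M.\tag{5.2}$$

#### The information a bag provides

Each $S_i$ is binomial with mean $\lambda=k/(2M)\asymp k\varepsilon$. The geometric law maximizes entropy for a given mean, so
$$H(S_i)\le\log(1+\lambda)+\lambda\log(1+1/\lambda)\le C\log(1+k\varepsilon)\log\big(2+1/(k\varepsilon)\big).$$
The left side of (5.2) is at most $nH(S_1)$. This gives the first term of $\Phi$ when $k\le\varepsilon^{-2}$, since then $\log(k+1/\varepsilon)\le3\log(1/\varepsilon)$.

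#### Very large bags

If $k>\varepsilon^{-2}$, the first term of $\Phi$ is at most $Cd$, so it suffices to prove $n\ge r/3$. We may assume $n\le r$.

Here $\lambda\ge1$. An integer-valued variable of variance at most $\lambda$ has entropy at most $\frac12\log(2\pi e(\lambda+1/12))$ [6]. Hence
$$H(\mathbf S\mid\mathbf X)\le n\big(\tfrac12\log\lambda+2\big).$$

We now show that almost all of this entropy comes from the offsets. Let $V'$ be an independent copy of $V$, and let $\mathbf S'$ be the counts of $f_{U,V'}$ on the same instances. By Jensen's inequality,
$$H(\mathbf S\mid\mathbf X,U)\ge-\log\mathbb P(\mathbf S=\mathbf S').$$
The two targets disagree on a set of measure $\Delta/M$, where $\Delta=r^{-1}\sum_a|V_a-V_a'|$. Lemma 2.1 and the arithmetic-geometric mean inequality give
$$\mathbb P(\mathbf S=\mathbf S')\le\lambda^{-n/2}\,\mathbb E\Delta^{-n/2}\le\lambda^{-n/2}\Big(\mathbb E|V_1-V_1'|^{-n/(2r)}\Big)^r\le\lambda^{-n/2}(8/3)^n.$$
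The last step uses $n\le r$, Jensen's inequality and $\mathbb E|V_1-V_1'|^{-1/2}=8/3$.

Subtracting the two entropy bounds gives $I(U;\mathbf S\mid\mathbf X)\le3n$. By (5.2), $n\ge r\log M/24\ge r/3$.

### 5.9. Proofs of Theorems 3.2 and 3.3

#### Upper bounds

For Theorem 3.2, minimize $\hat R$ over $\mathcal F$ and apply Proposition 2.4.

For Theorem 3.3, use Algorithm 2. Fix $f^\circ\in\mathcal F$ with $R(f^\circ)\le R^*+\varepsilon/4$. Apply Lemma 2.3 to the $N_0$ reserved instances, with $f^\circ$ in place of $f^\star$. With probability at least $1-\delta/2$, every hypothesis that agrees with $f^\circ$ on them is within $\varepsilon/4$ of it. Then $\mathcal G$ contains some $g^\circ$ with $R(g^\circ)\le R^*+\varepsilon/2$. Sauer's lemma gives $\log|\mathcal G|\le CD'$, so $Q\le CD'$.

Suppose that each group has $s$ pairs, and put $\omega(x)=\sqrt{40x(x+1/k)/s}$. By Lemma 2.5 and Chebyshev's inequality, a group average is within $\omega(R(g))$ of $R(g)$ with probability at least $3/4$. By Hoeffding's inequality, this fails for the median with probability at most $e^{-Q/8}$. It therefore holds for all $g\in\mathcal G$ with probability at least $1-\delta/2$.

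Take $s\ge1000(\tau+\varepsilon)(\tau+\varepsilon+1/k)/\varepsilon^2$, so that $\omega(R^*+\varepsilon)\le\varepsilon/5$. The function $\omega(x)$ increases, while $\omega(x)/x$ decreases. Thus $g^\circ$ has median at most $R^*+7\varepsilon/10$, and every $g$ with $R(g)\ge R^*+\varepsilon$ has median at least $R^*+4\varepsilon/5$. The algorithm succeeds with $\lceil N_0/k\rceil+2Qs$ bags, as claimed.

#### The effect of one label on a count

Write $\mathrm{Hel}^2(\nu,\nu')=\sum_s(\sqrt{\nu(s)}-\sqrt{\nu'(s)})^2$. Consider a sum of $K\ge1$ independent Bernoulli variables with parameters in $[1/4,3/4]$. We claim that changing one parameter by $2\gamma$, within this interval, moves the law of the sum by
$$\mathrm{Hel}^2\le64\gamma^2/K.\tag{5.3}$$

Let $\nu$ be the law of the sum of the other variables. If the chosen parameter is $\theta$, the full sum has law $\theta\nu(s-1)+(1-\theta)\nu(s)$. Bounding $\mathrm{Hel}^2$ by the chi-squared divergence gives
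$$\mathrm{Hel}^2\le16\gamma^2\mathcal J(\nu),\qquad\mathcal J(\nu)=\sum_s\frac{(\nu(s-1)-\nu(s))^2}{\nu(s-1)+\nu(s)}.$$
The functional $\mathcal J$ is convex and invariant under shifts. If $\nu$ is $\mathrm{Bin}(l,1/2)$ and $b$ is the mass function of $\mathrm{Bin}(l+1,1/2)$, then
$$\nu(s-1)+\nu(s)=2b(s),\qquad\nu(s-1)-\nu(s)=2b(s)\,\frac{2s-l-1}{l+1},$$
so $\mathcal J(\nu)=2/(l+1)$.

A Bernoulli variable with parameter in $[1/4,3/4]$ is an equal mixture of a fair coin and another Bernoulli variable. Hence $\nu$ is a mixture of shifts of $\mathrm{Bin}(l,1/2)$, with $l\sim\mathrm{Bin}(K-1,1/2)$. Since $\mathbb E(l+1)^{-1}\le2/K$, we get $\mathcal J(\nu)\le4/K$, which proves (5.3).

#### Lower bounds

Let $64\varepsilon\le\tau\le1/2$, $\gamma=8\varepsilon/\tau$ and $r=\lfloor(d-1)/2\rfloor$. Choose shattered points $z_0$ and $z_{a,\pm}$ for $a\le r$. Give $z_0$ mass $1-2\tau$ and label $0$, and give each other point mass $\tau/r$. For $\sigma\in\{-1,1\}^r$, set
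$$P_\sigma(Y=1\mid X=z_{a,\pm})=\tfrac12\pm\sigma_a\gamma.$$
The Bayes rule on these points belongs to $\mathcal F$, and $R^*\le\tau$.

Suppose that $\sigma$ and $\sigma'$ differ in $j$ coordinates. Condition on the instances of a bag, of which $K$ differ from $z_0$. The law of the count depends only on $K$ and on the number of instances with parameter $1/2+\gamma$. Let $\Delta$ be the change in this number when $\sigma$ is replaced by $\sigma'$. Given $K$, it is a sum of $K$ independent symmetric variables, and $\mathbb E[\Delta^2\mid K]=Kj/r$.

By (5.3) and the triangle inequality, the conditional squared Hellinger distance is at most $64\gamma^2\Delta^2/K$ for $K\ge1$. It is zero for $K=0$. The law of the instances does not depend on $\sigma$, so the laws of one observed bag satisfy
$$\mathrm{Hel}^2\le64\gamma^2\,\frac jr\,\min(1,2k\tau).\tag{5.4}$$

Estimate $\sigma_a$ by $\hat\sigma_a=2h(z_{a,+})-1$, where $h$ is the output of a successful learner. Each wrong coordinate costs at least $16\varepsilon/r$ in excess risk. With probability at least $1-\delta$, at most $r/16$ coordinates are wrong, so the expected number of wrong coordinates is at most $3r/16$.

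By Assouad's lemma [16, Chapter 2], this expectation is at least $\frac r2(1-\sqrt n\,\mathrm{Hel})$ for some $\sigma$, where $\mathrm{Hel}$ is the largest distance between neighbouring parameters. Thus $n\,\mathrm{Hel}^2\ge1/3$ in the case $j=1$.

The learner also tests $\sigma=(1,\dots,1)$ against its opposite, with both error probabilities at most $\delta$. In this case $j=r$, and (5.4) gives $\mathrm{Hel}^2\le1$. Le Cam's inequality [16, Chapter 2] yields
$$2\delta\ge\tfrac12(1-\mathrm{Hel}^2/2)^{2n}\ge\tfrac12e^{-2n\,\mathrm{Hel}^2}.$$
Inserting (5.4) into both bounds gives
$$n\ge c\,\frac{r+\log(1/\delta)}{\gamma^2\min(1,2k\tau)}\ge c\Big(d+\log\frac1\delta\Big)\frac{\tau(\tau+1/k)}{\varepsilon^2}.$$
This is the lower bound of Theorem 3.3. Taking $\tau=1/2$ gives that of Theorem 3.2. ∎
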